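\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}
\title[A sharp criterion for precise large deviations]{A sharp criterion for precise large deviations of dependent subexponential variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $m$-dependent, and more generally geometrically $\psi$-mixing, stationary sequences with lognormal- or Weibull-type tails whose partial sums obey the single big jump approximation in the same region as iid sums. No tail balance or tail independence is assumed. For lognormal-type tails the criterion involves only sums of fixed length. For Weibull-type tails of index $\alpha$ such sums do not suffice: at level $x$ one needs sums of up to about $2m\log\log x/\log(1/\alpha)$ terms, and this constant is sharp.
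\end{abstract}
\maketitle

\section{Introduction}
Let $(X_t)$ be a strictly stationary sequence of centered random variables, $X$ a generic element, $F$ its distribution and $S_n=X_1+\cdots+X_n$. Given a distribution $G$ with tail $\ov G=1-G>0$, we call $(t_n)$ a \emph{separating sequence} if
\begin{equation}\label{LD}
\sup_{x>t_n}\Big|\frac{\P(S_n>x)}{n\,\ov G(x)}-1\Big|\to0,\qquad n\to\infty .
\end{equation}
Necessarily $t_n\to\infty$. The principal case is $\ov G\sim\ov F$; other choices of $G$ allow for clusters of extremes.

\subsection{The iid case}
For independent summands \eqref{LD} goes back to A.V.~Nagaev \cite{AN} and S.V.~Nagaev \cite{SN}; general subexponential tails are treated in \cite{Ro,DDS}. For the lognormal distribution one can take $t_n\gg\sqrt n\log n$, and for $\ov F(x)\sim\exp(-x^\alpha)$, $0<\alpha<1$, one can take $t_n\gg n^{1/(2-2\alpha)}$. Here $a_n\gg b_n$ means $a_n/b_n\to\infty$.

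\subsection{Dependent sequences}
For regularly varying sequences, Jakubowski \cite{Jak} and Mikosch and Wintenberger \cite{MW} derive precise large deviations from the tails of sums of fixed length. For lighter subexponential tails, sums of fixed length are studied in \cite{AR,MiRe,FR}. Under weak dependence there are also logarithmic asymptotics \cite{Ga}, exponential inequalities \cite{MPR} and relative error bounds in the Gaussian zone \cite{He,Ji}.

The closest result to ours, and to our knowledge the best general one of type \eqref{LD} for such tails, is Theorem~3.1 of Mikosch and Rodionov \cite{MR}. It gives \eqref{LD} with $G=F$ for $m$-dependent sequences with a lognormal-type marginal, under tail balance and a strong form of pairwise tail independence. For the lognormal distribution it requires $t_n\gg\sqrt n(\log n)^2$. As these authors point out, their method does not reach Weibull-type tails.

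\subsection{Goals of this paper}
We show that \eqref{LD} improves itself. If it holds for one sequence $(T_n)$, possibly of enormous growth, then it holds in the full region known from the iid case, with the long-run variance in place of the variance (Theorem~\ref{main}). The hypothesis is also necessary. For lognormal-type tails any $(T_n)$ will do. For Weibull-type tails we need
\[
\limsup_{n\to\infty}\frac{\log\log T_n}{n}<\frac{\log(1/\alpha)}{2m},
\]
and Theorem~\ref{sharp} shows that this restriction cannot be relaxed, not even to equality. The reason is that a big jump of an $m$-dependent sequence can be spread over a chain of order $\log\log x$ variables whose sizes decay doubly exponentially.

Section~\ref{prel} contains the conditions and examples, Section~\ref{res} the results, and Sections~\ref{pf1}--\ref{pf3} the proofs. We do not treat tails for which $-\log\ov G$ is regularly varying with index one.

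\section{Preliminaries}\label{prel}
The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Condition (G)}
\begin{enumerate}
\item[\bf (G)] For $x\ge x_0$ we have $\ov G(x)=e^{-R(x)}$ with $R'=1/a$, where $a>0$ is absolutely continuous, $a'(x)\to0$, and
\[
xR'(x)/R(x)\to\alpha\in[0,1),\qquad x\to\infty .
\]
\end{enumerate}
The first part is the von Mises representation, which every distribution with infinite right endpoint in the Gumbel domain of attraction has up to tail equivalence; see \cite{EKM}, Section~3.3. Lognormal-type tails have $\alpha=0$, and Weibull-type tails have $\alpha>0$. Under (G), $R$ is regularly varying with index $\alpha$, $a(x)=o(x)$, $R(x)/\log x\to\infty$, and
\begin{equation}\label{gum}
R(x)-R(x-u\,a(x))\to u\quad\text{locally uniformly in }u\in\mathbb R .
\end{equation}
Fix $\rho\in(\alpha,1)$ and enlarge $x_0\ge1$ so that $R\ge1$ and $xR'(x)\le\rho R(x)$ on $[x_0,\infty)$. Then $R(x)/x^\rho$ is non-increasing, and
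\begin{equation}\label{conc}
R(y)\ge(y/x)^\rho R(x),\qquad R(x+y)\le R(x)+\rho R(y),\qquad x\ge y\ge x_0 .
\end{equation}
A \emph{scale function} is a continuous regularly varying function $g$ on $[x_0,\infty)$ with
\[
x/(\rho R(x))\le g(x)\le a(x).
\]
Its index is $1-\alpha$, and $g(x)\ge cx^{1-\rho}$. The choice $g(x)=x/(\rho R(x))$ is always possible. The choice $g=a$ is possible when $a$ is regularly varying, which is automatic for $\alpha>0$.

\subsection{The depth function}
For $x\ge x_0$ with $g(x)\ge x_0$ define
\begin{equation}\label{orbit}
u_0=g(x),\qquad u_{j+1}=g(x)R(u_j),\qquad d(x)=\min\{j\ge0:u_j\ge x\}.
\end{equation}
Put $d(x)=0$ for all other $x$, and $d^*(x)=\max_{y\le x}d(y)$.

\begin{lemma}\label{depth}
We have $d^*(x)=O(\log\log x)$. If $\alpha>0$ then $d(x)\sim\log\log x/\log(1/\alpha)$. If $R(x/R(x))\sim R(x)$ then $d(x)=1$ for large $x$.
\end{lemma}
\begin{proof}
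Put $v_j=\log(x/u_j)$, so that $v_0\le\log x$. As long as $v_j>0$,
\begin{equation}\label{vrec}
v_{j+1}=\alpha_jv_j-\log\big(g(x)R(x)/x\big)\le\alpha_jv_j-\log(1/\rho),
\end{equation}
where $\alpha_j\le\rho$ is a value of $tR'(t)/R(t)$ on $[g(x),x]$. This gives the first claim. If $\alpha>0$ then $\alpha_j\to\alpha$ uniformly, $g(x)R(x)/x$ is bounded and $v_0\sim\alpha\log x$, which gives the second. For the third, $u_0<x$ and $u_1\ge xR(x/R(x))/(\rho R(x))\ge x$ for large $x$.
\end{proof}

\begin{example}\label{tails}
Condition (G) holds with regularly varying $a$ for the lognormal tail, for $R(x)=c(\log x)^\beta$ with $\beta>1$, for $R(x)=\exp((\log x)^\beta)$ with $0<\beta<1$, and for $R(x)=cx^\alpha$ with $0<\alpha<1$. In the first two cases $d(x)=1$ eventually. In the third case $\alpha_j\le2(\log x)^{\beta-1}$ in \eqref{vrec}, so $d$ is bounded.
\end{example}

\subsection{Condition (M)}
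Let $\psi(k)$ be the supremum of $|\P(A\cap B)/(\P(A)\P(B))-1|$ over non-null $A\in\sigma(X_i,i\le0)$ and $B\in\sigma(X_i,i\ge k)$. If $\psi(k)<\infty$, the joint law of these two half-sequences has a density in $[1-\psi(k),1+\psi(k)]$ with respect to the product of their laws.
\begin{enumerate}
\item[$\bf M_1$] $\E[X]=0$, $\E[|X|^p]<\infty$ for some $p\in(2,3]$, and $\ov F(x)\le e^{-c_0R(x)}$ for some $c_0\in(0,1)$ and all large $x$.
\item[$\bf M_2$] $\psi(m+1)<\infty$ for an integer $m\ge0$, and $\psi(k)=O(e^{-ck})$ as $k\to\infty$.
\end{enumerate}
The tail bound in $\bf M_1$ is automatic if $\ov F\sim\ov G$. Every $m$-dependent sequence satisfies $\bf M_2$, with $\psi(m+1)=0$. Under (M) the covariances decay geometrically, and we write $\sigma^2=\sum_{k\in\mathbb Z}\E[X_0X_k]$.

\subsection{Time series models with a separating sequence}
Throughout the paper,
\[
h=h(x)=x^{(1-\rho)/4},
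\]
and $\omega$ denotes any function of $x$ alone which is $O(x^{-k})$ for every $k$. For example, $e^{-cR(h)}=\omega$. Note that $h\log x=o(g(x))$.

\begin{lemma}\label{two}
Let $\nu$ be a measure with $\nu(t,\infty)\le x\,\ov G(t)$ for $t\ge h$. Then for $y\ge x/2$,
\[
\sum_{j\ge2}\frac1{j!}\,\nu^{\otimes j}\{t_1,\dots,t_j>h,\ t_1+\dots+t_j>y\}\le\omega\,\ov G(y).
\]
\end{lemma}
\begin{proof}
If $t_1$ is the largest coordinate, \eqref{conc} gives $R(t_1)>R(y)-\rho\sum_{i\ge2}R(t_i)$. Moreover, $\nu\{t>h:R(t)>s\}\le xe^{-s}$ for all real $s$. Hence the $j$th term is at most $x\ov G(y)b^{j-1}/(j-1)!$, where
$b=\int_{(h,\infty)}e^{\rho R}d\nu\le xe^{-(1-\rho)R(h)}/(1-\rho)=\omega$.
\end{proof}

\begin{example}\label{dens}
Assume $\bf M_1$, $\ov F\sim\ov G$, and that the law of $(X_1,\dots,X_k)$ is at most $K^kF^{\otimes k}$ for some $K$ and all $k$. The last property holds if $\psi(1)<\infty$. It also holds for stochastic volatility models with iid noise and an independent stationary volatility sequence taking finitely many values. For $k\le\sqrt{\log x}$, Lemma~\ref{two} with $\nu=kF$ bounds the event that two summands exceed $h$, and we get
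\[
k\ov F(x+kh)\big(1-K^2k\,\P(|X|>h)\big)\le\P(S_k>x)\le k\ov F(x-kh)+K^k\omega\,\ov G(x).
\]
By \eqref{gum}, $T_n=\exp(n^2)$ is separating.
\end{example}

\begin{example}\label{ma}
Let $(Z_t)$, $(Z_t')$ be independent iid sequences which satisfy $\bf M_1$ and have tails equivalent to $\ov G$. Put $X_t=\sum_{j=0}^m\beta_jZ_{t-j}$ with $\beta_j\ge0$ and $\sum_j\beta_j=1$. Then $S_k$ is a combination of $k+m$ of the $Z_t$ with weights in $[0,1]$, at least $k-m$ of which equal one. The bounds of Example~\ref{dens} show that $T_n=e^n$ is separating. They show the same for $X_t=Z_t+(Z_t'+Z_{t-1}')/3$. In this second model $\ov F\sim\ov G$, but $\P(X_0>x/6,X_1>x/6)\ge c\,\ov G(x/2)\gg\ov F(x)$, so the tail independence condition of \cite{MR} fails.
\end{example}

\section{Main results}\label{res}
\subsection{The criterion}
We write $\ov\Phi$ for the standard normal tail.

\begin{theorem}\label{main}
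Assume {\rm(G)} and {\rm(M)}, and let $g$ be a scale function. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] There is a non-decreasing separating sequence $(T_n)$ with
\begin{equation}\label{growth}
\limsup_{n\to\infty}\frac{2m\,d^*(T_n)}{n}<1 .
\end{equation}
\item[\rm(ii)] $\sigma^2>0$ and, for every $\delta>0$, as $n\to\infty$ uniformly in $\{x\ge x_0:g(x)\ge\delta\sqrt n\}$,
\begin{equation}\label{formula}
\P(S_n>x)\sim\ov\Phi\Big(\frac{x}{\sigma\sqrt n}\Big)+n\,\ov G(x)\exp\Big(\frac{\sigma^2n}{2a(x)^2}\Big).
\end{equation}
\end{enumerate}
If they hold and $a$ is regularly varying, then a sequence $t_n\to\infty$ is separating if and only if
\begin{equation}\label{domain}
\frac{a(t_n)}{\sqrt n}\to\infty\qquad\text{and}\qquad\sup_{x>t_n}\frac{\ov\Phi(x/(\sigma\sqrt n))}{n\,\ov G(x)}\to0 .
\end{equation}
\end{theorem}

The proof is given in Section~\ref{pf1}. For iid summands, formulas of type \eqref{formula} are classical \cite{AN,Ro}. By Lemma~\ref{depth}, the sequences $(T_n)$ in Examples~\ref{dens} and \ref{ma} satisfy \eqref{growth}. For standard tails, \eqref{domain} takes the following form.
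\begin{itemize}
\item For $R(x)=cx^\alpha$ it is equivalent to $t_n\gg n^{1/(2-2\alpha)}$.
\item For $R(x)=c(\log x)^\beta$ with $\beta\ge2$ it is equivalent to $t_n\gg\sqrt n(\log n)^{\beta-1}$. The lognormal tail behaves as $\beta=2$.
\item For $R(x)=c(\log x)^\beta$ with $1<\beta<2$, the sequence $t_n=(Kn(\log n)^\beta)^{1/2}$ satisfies it if $K>2^{1-\beta}c\sigma^2$ and violates it if $K<2^{1-\beta}c\sigma^2$.
\end{itemize}

\subsection{Lognormal-type tails}
When $d$ is bounded, \eqref{growth} is void and sums of fixed length decide the matter. The next result is proved in Section~\ref{pf2}.

\begin{corollary}\label{finite}
Assume {\rm(G)} and {\rm(M)}.
\begin{enumerate}
\item[\rm1.] If $d$ is bounded, then {\rm(ii)} holds if and only if
\begin{equation}\label{fd}
\lim_{k\to\infty}\limsup_{x\to\infty}\Big|\frac{\P(S_k>x)}{k\,\ov G(x)}-1\Big|=0 .
\end{equation}
\item[\rm2.] Let $m\ge1$, $\ov F\sim\ov G$, $R(x/R(x))\sim R(x)$ and $\P(X<-x)=O(\ov F(x))$. Then {\rm(ii)} holds provided that
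\begin{equation}\label{sk}
\P(S_k>x)\sim k\,\ov F(x),\qquad x\to\infty,
\end{equation}
for $k=m$ and $k=m+1$. If in addition $X$ is bounded below, then {\rm(ii)} is equivalent to \eqref{sk} for the single value $k=m+1$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part~2 contains Theorem~3.1 of \cite{MR}. That paper works with $a(x)R(x)/x\to\infty$, that is, with $\alpha=0$, and with tail balance. It requires a function $g_0(x)\le Cx/R(x)$ with $R(g_0(x))\sim R(x)$, which forces $R(x/R(x))\sim R(x)$. Its tail independence condition, used there for lags of both signs, is
\[
\P(|X_0|>\vep g_0(x),\,|X_j|>\vep x)=o(\ov F(x)),\qquad\vep>0,\ 1\le|j|\le m .
\]
Thus, if one of $k\le m+1$ summands exceeds $x/k$, the others are $o(a(x))$ outside an event of probability $o(\ov F(x))$, and \eqref{sk} follows from \eqref{gum}. In the region considered in \cite{MR} one has $x/R(x)\gg\sqrt n$, and there \eqref{formula} reduces to \eqref{LD}.
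\end{remark}

\subsection{Sharpness of the growth condition}
\begin{theorem}\label{sharp}
Assume {\rm(G)} with regularly varying $a$, take $g=a$, and let $m\ge1$. Let $T_n\ge e^n$ be a non-decreasing sequence violating \eqref{growth}. Then there is a centered $m$-dependent stationary sequence, bounded below and with $\ov F\sim\ov G$, such that
\begin{enumerate}
\item[\rm(a)] $(T_n)$ is separating, and \eqref{sk} holds for every $k$;
\item[\rm(b)] no sequence $t_n=o(e^n)$ is separating; in particular, {\rm(ii)} fails.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{pf3}. Such $(T_n)$ exist whenever $d$ is unbounded. Hence, for $g=a$, the criterion \eqref{fd} is valid for all $m$-dependent sequences satisfying $\bf M_1$ exactly when $d$ is bounded. It fails for every Weibull-type tail satisfying (G).

\section{Proof of Theorem~\ref{main}}\label{pf1}
If (ii) holds, then $T_n=e^n$ is separating, so (i) holds for every scale function by Lemma~\ref{depth}. For the last assertion we may therefore take $g=a$, once (i)$\Rightarrow$(ii) is known. Then \eqref{domain} is sufficient by \eqref{formula} and regular variation of $a$. If $a(t_n)<K\sqrt n$ infinitely often, choose $x>t_n$ with $a(x)=K\sqrt n$. The ratio in \eqref{LD} is then at least $\exp(\sigma^2/(2K^2))-o(1)$. So the first condition in \eqref{domain} is necessary, and by \eqref{formula} so is the second.

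It remains to prove (i)$\Rightarrow$(ii). We assume (i) for the rest of this section.

\subsection*{Auxiliary results}
Fix $k_0>m$ such that $\psi(k_0)\le1/2$ and $\P(S_k>y)\le2k\ov G(y)$ for $k\ge k_0$, $y>T_k$. All intervals below are intervals of integers. We will constantly use the following decoupling property.
\begin{enumerate}
\item[\bf(D)] If $V$ is an interval with $|V|\ge k_0$, the joint law of $(X_i)_{i\in V}$ and $(X_i)_{\dist(i,V)>m}$ is at most $C$ times the product of their laws.
\end{enumerate}
Indeed, separating the left, middle and right parts costs a factor $(1+\psi(m+1))^2$, and rejoining the left and right parts costs at most a factor $2$.

The first lemma uses the coboundary argument of Leonov; compare \cite{Jan}.

\begin{lemma}
We have $\sigma^2>0$.
\end{lemma}
\begin{proof}
Otherwise $\var(S_n)$ is bounded. Let $Y_0$ be a weak $L^2$ limit point of the averages $N^{-1}\sum_{k\le N}(X_{1-k}+\dots+X_0)$, and let $Y_n$ be its shifts. Then $S_n=Y_n-Y_0$, and $Y_0$ is a function of $(X_i)_{i\le0}$. By the ergodic theorem $Y_0=-\lim N^{-1}\sum_{k\le N}S_k$, so $Y_n$ is a.s.\ a function of $(X_i)_{i>n}$. Hence $\P(S_n>x)=(1+O(\psi(n)))\P(Y_0'-Y_0>x)$ uniformly in $x$, where $Y_0'$ is an independent copy of $Y_0$. But $\P(S_{2n}>x)/\P(S_n>x)\to2$ for $x>T_{2n}$, a contradiction.
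\end{proof}

From now on $x$ is large, $n\le x^2$ and $I=\{1,\dots,n\}$. For $J\subset I$ put $J^+=\{i\in I:\dist(i,J)\le m\}$ and
\[
S(J)=\sum_{i\in J}X_i,\qquad A(J)=\sum_{i\in J}X_i\1(X_i\le h),\qquad Q(J)=\sum_{i\in J}R(X_i)\1(X_i>h).
\]
Let $B(J)=S(J)-A(J)\ge0$. If $B(J)>0$, then $B(J)>h$ and $R(B(J))\le Q(J)$ by \eqref{conc}. Set $p'=1+p/2>2$ and $\ell=\lceil h^{(p-2)/p}\rceil$. The next proof adapts the factorization method of Heinrich \cite{He}.

\begin{lemma}\label{mgf}
Let $J\subset I$, $\operatorname{Re}\theta\ge0$ and $|\theta|\le h^{-2}$. If $\theta$ is real or $n|\theta|^2\le\sqrt\ell$, then
\[
\E[e^{\theta A(J)}]=\exp\big(\tfrac12\theta^2\var(S(J))+O(n|\theta|^{p'}+\omega)\big).
\]
\end{lemma}
\begin{proof}
Cut $I$ into consecutive blocks of length $\ell$, the last possibly shorter. Let $J_j$ be the part of $J$ in the $j$th block, $\xi_j=e^{\theta A(J_j)}-1$ and $w=\sqrt\ell\,|\theta|$. We have $\|S(J_j)\|_2\le C\sqrt\ell$, $\|A(J_j)\|_p\le C\ell$, $\|B(J_j)\|_2\le\omega$ and $w^3\le(\ell|\theta|)^p\le C|\theta|^{p'}$. Also $\operatorname{Re}(\theta A(J_j))\le1$, and for $\operatorname{Re}v\le1$,
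\[
|e^v-1|\le C|v|,\quad|e^v-1-v|\le C|v|^{p-1},\quad|e^v-1-v-v^2/2|\le C|v|^p .
\]
Put $\mu_{j,l}=\E[\xi_{j-l+1}\cdots\xi_j]$ for $l\le j$. By H\"older's inequality, up to errors $O(|\theta|^{p'}+\omega)$,
\begin{equation}\label{mu}
\mu_{j,1}=\tfrac12\theta^2\E[S(J_j)^2],\qquad\mu_{j,2}=\theta^2\E[S(J_{j-1})S(J_j)].
\end{equation}
Separating odd from even indices by the Cauchy--Schwarz inequality, and using $\psi(\ell)\le1$, we get $\E|\xi_{j-l+1}\cdots\xi_j|\le(Cw)^l$.

Let $\Pi_j=\prod_{i\le j}(1+\xi_i)$, $\Pi_0=\Pi_{-1}=1$ and $\varphi_j=\E[\Pi_j]$. The identity $\Pi_j=\Pi_{j-1}+\sum_{l=1}^j\xi_{j-l+1}\cdots\xi_j\,\Pi_{j-l-1}$ gives
\begin{equation}\label{rec}
\varphi_j=\varphi_{j-1}+\sum_{l=1}^j\Big(\mu_{j,l}\varphi_{j-l-1}+O\big((Cw)^l\,\psi(\ell)\,\E|\Pi_{j-l-1}|\big)\Big).
\end{equation}
We show by induction that $|\varphi_j/\varphi_{j-1}-1|\le C(w^2+\omega)$, first for real and then for complex $\theta$. Suppose this holds for all indices below $j$. Then $|\varphi_{j-l-1}/\varphi_{j-1}|\le2^l$. Let $i<j$. For real $\theta$ we have $\E|\Pi_i|=\varphi_i$. For complex $\theta$, the real case and the induction hypothesis give
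\[
\E|\Pi_i|/|\varphi_i|\le\exp\big(O((n/\ell+1)(w^2+\omega))\big)=e^{O(\sqrt\ell)} .
\]
In both cases $\psi(\ell)\E|\Pi_i|\le e^{-c\ell}|\varphi_i|$ for large $x$, and \eqref{rec} completes the induction.

Inserting this bound into \eqref{rec} yields $\log(\varphi_j/\varphi_{j-1})=\mu_{j,1}+\mu_{j,2}+O(w^3+\omega)$, where $\mu_{1,2}=0$. Now sum over $j$ and use \eqref{mu}. Non-adjacent blocks contribute only $\omega$ to $\var(S(J))$.
\end{proof}

Note that $\var(S(J))=n\sigma^2+O(1+|I\setminus J|)$. Put $k_1=k_0+m$, $\gamma=c_0/(2k_1)$ and $M(\theta)=\exp(n\sigma^2\theta^2/2+Cn\theta^{p'})$, with $C$ from Lemma~\ref{mgf}.

\begin{lemma}\label{joint}
If $J\subset I$, $|I\setminus J|\le h$ and $0\le\theta\le h^{-2}$, then
\[
\E[e^{\theta A(J)}]\le2M(\theta),\qquad\E\big[e^{\theta A(J)+\gamma Q(J)};\,Q(J)>0\big]\le\omega M(\theta).
\]
In particular, $\E[e^{\gamma Q(J)}]\le2$.
\end{lemma}
\begin{proof}
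The first bound follows from Lemma~\ref{mgf}. For the second we sum over the possible values $P\ne\emptyset$ of $\{i\in J:X_i>h\}$. Let $J_P=\{i\in J:\dist(i,P)\ge k_1\}$, so that $\theta A(J)\le\theta A(J_P)+2k_1|P|$. The function $f(t)=e^{\gamma R(t)}\1(t>h)$ satisfies $\E[f(X)^{k_1}]\le2e^{-c_0R(h)/2}=\omega$.

Split $P$ into residue classes modulo $k_1$ and apply H\"older's inequality with respect to $e^{\theta A(J_P)}d\P$. Within a class, remove the indices $i$ one at a time by (D) with $V=[i,i+k_0-1]$. This gives
\[
\E\Big[e^{\theta A(J_P)}\prod_{i\in P}f(X_i)\Big]\le\big(C\,\E[f(X)^{k_1}]\big)^{|P|/k_1}\,\E[e^{\theta A(J_P)}].
\]
By Lemma~\ref{mgf} the last factor is at most $C^{|P|}M(\theta)$. The sum over $P$ is therefore at most $((1+\omega)^n-1)M(\theta)=\omega M(\theta)$.
\end{proof}

\begin{lemma}\label{gauss}
Let $\alpha=0$, $x/2\le y\le x$ and $z=y/(\sigma\sqrt n)$. If $z\to\infty$ and $z^2=O(R(x))$, then $\P(A(I)>y)\sim\ov\Phi(z)$ and $M(z^2/y)\sim e^{z^2/2}$.
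\end{lemma}
\begin{proof}
Since $R$ is slowly varying, $x=n^{1/2+o(1)}$ and $z=n^{o(1)}$. This gives the second claim. Let $W=A(I)/(\sigma\sqrt n)$ and $\chi(v)=e^{-v^2/2}\E[e^{vW}]$, which is analytic for $\operatorname{Re}v>0$. By Lemma~\ref{mgf} there is $\vep>0$ such that $\chi(v)=1+O(n^{-\vep})$ for $\operatorname{Re}v\ge0$, $|v|\le2n^\vep$. Cauchy's estimate gives $\chi'(z+it)=O(n^{-\vep})$ for $|t|\le n^\vep$.

Under the probability $\widetilde\P$ with density proportional to $e^{zW}$, the variable $W-z$ thus has characteristic function $e^{-t^2/2}(1+O(n^{-\vep}|t|))$ for $|t|\le n^\vep$. By Esseen's smoothing inequality its distribution function is within $O(n^{-\vep})$ of $\Phi$. Hence
\begin{align*}
\P(W>z)&=\chi(z)e^{-z^2/2}\,\widetilde\E\big[e^{-z(W-z)};W>z\big]\\
&=\chi(z)\big(\ov\Phi(z)+O(n^{-\vep}e^{-z^2/2})\big)\sim\ov\Phi(z).\qedhere
\end{align*}
\end{proof}

The following identity is a version of the telescoping argument in \cite{Jak,MW}. For a vector $(y_i)$ write $y(J)=\sum_{i\in J}y_i$.

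\begin{lemma}\label{tele}
Let $V_0,\dots,V_s\subset I$ be intervals whose left and right endpoints are non-decreasing. If $(y_i)_{i\in I}$ vanishes outside one of them, then for every function $f$,
\[
f(y(I))=\sum_{j=0}^sf(y(V_j))-\sum_{j=0}^{s-1}f(y(V_j\cap V_{j+1})).
\]
\end{lemma}
\begin{proof}
Let $(y_i)$ vanish outside $V_l$. Then $y(V_l)=y(I)$. Moreover, $y(V_j)=y(V_j\cap V_{j+1})$ for $j<l$, and $y(V_j)=y(V_{j-1}\cap V_j)$ for $j>l$.
\end{proof}

\subsection*{Localization of the big jump}
Write $g=g(x)$ and $d=d(x/4)$. Let
\[
L_0=\max\{k:T_k<x/4\},\qquad L=\min(L_0,\lfloor\log x\rfloor).
\]
Then $L\to\infty$, $d\le d^*(T_{L_0+1})$ and $d=o(\log x)$. By \eqref{growth} there is $\eta\in(0,1/8)$ such that, with $q=\lfloor\eta L\rfloor$ and for large $x$,
\begin{equation}\label{room}
2md\le L-4q .
\end{equation}
On $[x/4,x]$ we have $R'\le5/g$ by regular variation of the scale function. Since $T_L<x/4$,
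\begin{equation}\label{win}
\P(S_k>y-u)\le2L\,\ov G(y)\,e^{5u/g}
\end{equation}
for $k_0\le k\le L$, $x/2\le y\le x$ and $0\le u\le y/2$.

For $n\ge L-q$, let $\mathcal K$ consist of the intervals of length $L-2q$ in $I$ which start at one of $1,1+q,1+2q,\dots$ or end at $n$. There are $O(n/L)$ of them, and every interval in $I$ of length at most $L-3q$ lies in one of them.

\begin{proposition}\label{loc}
Fix $C_0$. Let $x\to\infty$, and let $n,y$ vary so that $L-q\le n\le C_0g^2$ and $x/2\le y\le x$. Put $z=y/(\sigma\sqrt n)$. There is a constant $C$ such that for every $H\ge1$,
\[
\limsup\frac{\P\big(S_n>y\ge A(I),\ \max_{K\in\mathcal K}S(K)\le y-Hg\big)}{\ov\Phi(z)+n\,\ov G(y)}\le Ce^{-H}.
\]
\end{proposition}
\begin{proof}
Let $E=\{S_n>y\ge A(I)\}$. Call an event \emph{negligible} if its probability is at most $\omega(e^{-z^2/2}+e^{-R(y)})$. A union of $x^{O(1)}$ such events is again negligible and does not affect the $\limsup$.

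We have $z\to\infty$ because $g=o(x)$. Passing to a subsequence, we assume $z^2/R(y)\to\zeta\in[0,\infty]$. If $\alpha>0$ then $z\ge cR(y)$, so $\zeta<\infty$ implies $\alpha=0$. By \eqref{conc},
\begin{equation}\label{small}
t\le\vep^{1-\rho}\,yR(t)/R(y),\qquad h<t\le\vep y,\quad 0<\vep<1 .
\end{equation}

\emph{Step 1: reduction to $\zeta>0$.}
Let $\zeta<\infty$ and $\theta_0=z^2/y$. For small $\vep$, \eqref{small} gives $\theta_0t\le\gamma R(t)$ on $(h,\vep y]$. On $E$ we have $Q(I)>0$. Lemmas~\ref{joint} and \ref{gauss} yield
\begin{equation}\label{nogiant}
\P\big(E,\ \max_{i\in I}X_i\le\vep y\big)\le e^{-\theta_0y}\,\omega M(\theta_0)=\omega e^{-z^2/2}.
\end{equation}
If $\zeta=0$, then also $n\ov F(\vep y)\le\omega e^{-z^2/2}$, and $E$ is negligible. So assume $\zeta>0$.

For fixed $s,\delta>0$ and $|I\setminus J|\le h$, Lemma~\ref{joint} with $\theta=sR(y)/y$ gives
\[
\P(A(J)>\delta y)\le2\exp\big(-s\delta R(y)+s^2R(y)^2/z^2\big).
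\]
Taking $s$ small, respectively $s=3/\delta$, we find $c_1>0$ such that
\begin{equation}\label{cher}
\P(A(J)>y/4)\le e^{-c_1R(y)},\qquad\P(A(J)>\delta y)\le e^{-2R(y)}\ \text{ if }\zeta=\infty .
\end{equation}
We fix
\[
\kappa=\gamma/5,\qquad\delta_0=\kappa^{1/(1-\rho)}/8,\qquad\beta=\min(c_1,\gamma\delta_0)/2 .
\]

\emph{Step 2: a core of bounded length.}
We claim that there are constants $D$ and $t\in(0,1)$, with $R(ty)\ge(1-\beta)R(y)$ for large $x$, such that on $E$, outside a negligible event,
\begin{equation}\label{core}
S(V)>ty\quad\text{for some interval }V\subset I\text{ with }k_0\le|V|\le D .
\end{equation}
Let $\delta\in(0,1/3)$, to be chosen below. Take $\vep$ so small that $2\vep^{1-\rho}/\gamma\le\delta$ and, if $\zeta<\infty$, that \eqref{nogiant} holds. The event $Q(I)>2R(y)/\gamma$ is negligible by Lemma~\ref{joint}. On its complement at most $r=\lceil2/(\gamma\vep^\rho)\rceil$ of the $X_i$ exceed $\vep y$, and by \eqref{small} those in $(h,\vep y]$ sum to at most $\delta y$.

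Cover each index with $X_i>\vep y$ by an interval of length $k_0$ in $I$, and merge intervals at distance at most $m$ as long as possible. We obtain at most $r$ intervals $V_j$ at mutual distances greater than $m$. Their union $U$ has at most $D=r(k_0+m)$ points, and
\begin{equation}\label{split}
\sum_jS(V_j)+A(I\setminus U)>(1-\delta)y .
\end{equation}
There are $x^{O(1)}$ possible families $(V_j)$, so we may fix one. We have to bound the event that \eqref{split} holds while all $S(V_j)\le ty$.

Suppose $\zeta=\infty$. Take $t=1-\beta$, and $\delta$ with $(1-2\delta)t^{\rho-1}>1$. By \eqref{cher} we may assume $A(I\setminus U)\le\delta y$. Put $\theta=R(ty)/(ty)\ge t^{\rho-1}R(y)/y$. Since $\theta u\le R(u)$ on $[x_0,ty]$, integration by parts gives
\[
\E\big[e^{\theta S(V_j)};S(V_j)\le ty\big]\le C+2D\int_{x_0\vee T_D}^{ty}\theta e^{\theta u-R(u)}\,du\le x .
\]
By (D) and Markov's inequality the remaining event has probability at most $Cx^r\exp(-(1-2\delta)t^{\rho-1}R(y))$. It is negligible.

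Suppose $0<\zeta<\infty$. Take $\delta$ with $3\delta\zeta<c_0$, and $t=\delta/r$. As $\alpha=0$, we have $R(ty)\sim R(\vep y)\sim R(y)$. By \eqref{nogiant} we may assume that the family is non-empty, so that $V_1$ contains a value above $\vep y$. From \eqref{split} we get $A(I\setminus U^+)>(1-2\delta)y-2mrh\ge(1-3\delta)y$. By (D) and Lemma~\ref{joint} with $\theta=\theta_0$, the probability is at most $C\exp(-c_0R(\vep y)-z^2/2+3\delta z^2)$. The event is again negligible, and \eqref{core} follows.

\emph{Step 3: little mass lies outside the core.}
Fix one of the $O(n)$ intervals $V$ in \eqref{core}, and put
\[
W_0=V^+,\qquad W_{j+1}=W_j^+,\qquad O_j=I\setminus W_j,\qquad v_j=B(O_j).
\]
By \eqref{room}, $|W_{d+1}|\le D+2m(d+2)\le L-3q$. We have
\[
\P(S(V)>ty)\le2De^{-(1-\beta)R(y)},\qquad\P(v_0>\delta_0y)\le2e^{-\gamma R(\delta_0y)}\le2e^{-2\beta R(y)} .
\]
By (D) and \eqref{cher}, after removing a negligible part of $\{S(V)>ty\}$ we may assume that
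\begin{equation}\label{outside}
v_0\le\delta_0y\qquad\text{and}\qquad A(I\setminus W)\le y/4
\end{equation}
for all intervals $W$ with $W_0\subset W\subset I$ and $|W|\le L$.

\emph{Step 4: all values above $h$ lie in $W_{d+1}$.}
Suppose that $v_{d+1}>0$, so that $v_0\ge\dots\ge v_{d+1}>h$. We claim that
\begin{equation}\label{cut}
v_j\le\kappa\,g(x/4)\,R(v_{j+1})\quad\text{for some }0\le j\le d .
\end{equation}
Assume the contrary. Let $(u_i)$ be the sequence \eqref{orbit} at the point $x/4$, and $\kappa_1=\kappa^{1/(1-\rho)}$. Then $v_d>\kappa\,g(x/4)R(h)\ge\kappa_1u_0$. If $i<d$ and $v_{d-i}\ge\kappa_1u_i$, then \eqref{conc} gives $v_{d-i-1}>\kappa\kappa_1^\rho u_{i+1}=\kappa_1u_{i+1}$. Hence $v_0\ge\kappa_1u_d\ge\kappa_1x/4>\delta_0y$, which contradicts \eqref{outside}.

For $j$ as in \eqref{cut} we have $Q(O_{j+1})>0$ and $v_j\le\kappa g\,Q(O_{j+1})$. Since $S(W_j)=S_n-A(O_j)-v_j$, it follows from \eqref{outside} that $S(W_j)>y-u$ with
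\[
u=\min\big\{y/2,\ \max(A(O_{j+1}),0)+2mh+\kappa g\,Q(O_{j+1})\big\}.
\]
This variable depends only on indices at distance more than $m$ from $W_j$. By (D), \eqref{win} and Lemma~\ref{joint}, the probability is at most
\[
CL\,\ov G(y)\,\E\big[(1+e^{5A(O_{j+1})/g})\,e^{\gamma Q(O_{j+1})};\,Q(O_{j+1})>0\big]\le\omega\,\ov G(y),
\]
because $M(5/g)=O(1)$. So the case $v_{d+1}>0$ is negligible.

\emph{Step 5: conclusion.}
On what remains of $E$, some $K\in\mathcal K$ contains $W_{d+1}$, hence all indices with $X_i>h$, and $A(I\setminus K^+)\le y/4$. Thus $S(K)>y-u$ with $u=A(I\setminus K^+)+2mh\le y/2$. If also $S(K)\le y-Hg$, then $u>Hg$. This description no longer involves $V$. For fixed $K$, by (D), \eqref{win} and Lemma~\ref{joint},
\[
\P\big(S(K)>y-u,\ Hg<u\le y/2\big)\le CL\,\ov G(y)\,e^{-H}\E[e^{6u/g}]\le CL\,\ov G(y)\,e^{-H}.
\]
Summation over the $O(n/L)$ intervals $K$ finishes the proof.
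\end{proof}

\subsection*{The exact asymptotics}
Let $n\to\infty$ and $x=x_n$ with $g=g(x)\ge\delta\sqrt n$. It suffices to prove \eqref{formula} along subsequences on which
\[
\sigma\sqrt n/g\to\tau\in[0,\infty),\qquad g/a(x)\to\lambda\in[0,1],
\]
and $z^2/R(x)$ converges in $[0,\infty]$, where $z=x/(\sigma\sqrt n)$. The exponential factor in \eqref{formula} then tends to $e^{\lambda^2\tau^2/2}$. If $n\le L$, then $x>T_n$, $\tau=0$ and $\ov\Phi(z)=o(\ov G(x))$, so \eqref{formula} is our hypothesis. Hence assume $n>L$.

Put $\Psi=\ov\Phi(z)+n\ov G(x)$. Since $S_n\ge A(I)$, Lemma~\ref{gauss} or the second bound in \eqref{cher} gives
\begin{equation}\label{dec}
\P(S_n>x)=\ov\Phi(z)+\P(S_n>x\ge A(I))+o(\Psi).
\end{equation}
Let $b=g/(\log x)^2$, $Y_i=X_i\1(|X_i|>b)$ and $Z=S_n-Y(I)$. Then $Lb=o(g)$ and $n\P(|X|>b)\le Cg^2b^{-p}\to0$. Thus $\P(Z\ne A(I))\to0$, and Lemma~\ref{mgf} with imaginary $\theta$ shows that $Z/g$ converges in distribution to $\tau N$, where $N$ is standard normal.

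For an interval $V\subset I$ with $|V|\le L$, let $Z_V$ be the part of the sum $Z$ with indices at distance more than $L$ from $V$. Then
\begin{equation}\label{close}
|Z-Z_V|+|S(V)-Y(V)|\le4Lb=o(g).
\end{equation}
Let $\Gamma$ be the event that $(Y_i)_{i\in I}$ vanishes outside some interval of length $L-q$. Fix $H\ge1$ and $H'\ge2$. For any interval $K\subset I$ of length $L-2q$, the event $\Gamma^c$ forces $Y_i\ne0$ for some $i\in I\setminus K^+$. By (D), \eqref{win} and \eqref{close}, uniformly in $K$,
\begin{align}
\P(S(K)>x-Hg,\ \Gamma^c)&=o(L\,\ov G(x)),\label{bad1}\\
\P(S(K)>x-Hg,\ |Z|>H'g)&\le Ce^{5H}L\,\ov G(x)\big(\P(\tau|N|\ge H'-1)+o(1)\big).\label{bad2}
\end{align}
For an interval $V\subset I$ define $E_V=\{Y(V)+Z>x,\ |Z|\le H'g\}$. On $E_I\cap\Gamma$ we have $S_n>x$ and $A(I)\le Z+Lh\le x$. Therefore Proposition~\ref{loc}, \eqref{bad1} and \eqref{bad2} give
\begin{equation}\label{rest}
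0\le\frac{\P(S_n>x\ge A(I))-\P(E_I\cap\Gamma)}{\Psi}\le Ce^{-H}+Ce^{5H}\P(\tau|N|\ge H'-1)+o(1).
\end{equation}

Next we show that, uniformly over intervals $V\subset I$ with $L-q\le|V|\le L$,
\begin{equation}\label{local}
\frac{\P(E_V\cap\Gamma)}{|V|\,\ov G(x)}\to\Lambda(H'):=\E\big[e^{\lambda\tau N};\ \tau|N|\le H'\big].
\end{equation}
By (i) and \eqref{gum}, $\P(S(V)>x-ug)/(|V|\ov G(x))\to e^{\lambda u}$ locally uniformly in $u$. The law of $(S(V),Z_V)$ is within a factor $1+O(\psi(L))$ of the product of its marginals. Conditioning on $Z_V$ and using \eqref{close}, we obtain \eqref{local} with $E_V$ in place of $E_V\cap\Gamma$.

On $E_V$ we have $S(V)>y:=x-(H'+1)g$. Apply Proposition~\ref{loc} at this level to the interval $V$, with an arbitrary $H''\ge1$ in place of $H$. Here $A(V)\le Lh\le y$ automatically, and the Gaussian term is $o(\ov G(y))$. So, outside an event of probability at most $(Ce^{-H''}+o(1))L\ov G(y)$, one of $O(1)$ intervals $K$ satisfies $S(K)>y-H''g$. Using \eqref{bad1} and then letting $H''\to\infty$, we get $\P(E_V\cap\Gamma^c)=o(L\ov G(x))$. This proves \eqref{local}.

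Finally, let $V_j=(jq,jq+L]\cap I$ for $0\le j\le s$, where $s$ is minimal with $sq+L\ge n$. The $V_j$ and their consecutive intersections have lengths in $[L-q,L]$, and each interval in $I$ of length at most $L-q$ lies in some $V_j$. By Lemma~\ref{tele},
\[
\P(E_I\cap\Gamma)=\sum_{j=0}^s\P(E_{V_j}\cap\Gamma)-\sum_{j=0}^{s-1}\P(E_{V_j\cap V_{j+1}}\cap\Gamma).
\]
We have $\sum_j|V_j|-\sum_j|V_j\cap V_{j+1}|=n$ and $\sum_j|V_j|=O(n)$. Hence \eqref{local} gives $\P(E_I\cap\Gamma)=n\ov G(x)(\Lambda(H')+o(1))$. Insert this into \eqref{rest} and \eqref{dec}, and let first $H'\to\infty$ and then $H\to\infty$. Since $\Lambda(H')\to e^{\lambda^2\tau^2/2}$, we obtain \eqref{formula}. \qed

\section{Proof of Corollary~\ref{finite}}\label{pf2}
{\bf 1.} A separating sequence implies \eqref{fd}. Conversely, choose $T_k$ increasing and so large that the supremum over $x>T_k$ exceeds the $\limsup$ in \eqref{fd} by at most $1/k$. Then (i) holds.

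{\bf 2.} The assumption on $R$ forces $\alpha=0$, so $b=x/R(x)=o(a(x))$. Also $d$ is bounded. Put $Y_i=X_i\1(|X_i|>b)$ and fix $k>m+1$. The probability that $Y_iY_j\ne0$ for some $i,j\le k$ with $|i-j|>m$ is $O(e^{-2R(b)})=o(\ov G(x))$. Outside this event Lemma~\ref{tele} applies to the intervals $V_j=(j,j+m+1]$, $0\le j<k-m$. By \eqref{gum}, shifts of order $b$ do not affect the asymptotics. Therefore
\[
\P(S_k>x)/\ov G(x)\to(k-m)(m+1)-(k-m-1)m=k,
\]
and part~1 gives (ii).

Now let $X\ge-b_0$. Denote by $\underline p_k$ and $\ov p_k$ the lower and upper limits of $\P(S_k>x)/\ov G(x)$. Fix $n$ with $\ov p_n<\infty$, and disjoint intervals $V_j\subset\{1,\dots,n\}$. One of the events $\{S(V_j)>x+nb_0\}$ implies $S_n>x$, and two of them imply $S_n>2x$. Since $\ov G(2x)=o(\ov G(x))$, Bonferroni's inequality gives
\[
\sum_j\P(S(V_j)>x+nb_0)\le\P(S_n>x)+o(\ov G(x)).
\]
Singletons give $\underline p_n\ge n$. Two intervals of lengths $m$ and $1$ give $\ov p_m+1\le\ov p_{m+1}$. So \eqref{sk} for $k=m+1$ implies it for $k=m$, and (ii) follows. Conversely, $s$ intervals of length $m+1$ give $s\,\ov p_{m+1}\le\ov p_{s(m+1)}$. Under (ii), relation \eqref{fd} then yields $\ov p_{m+1}\le m+1\le\underline p_{m+1}$. \qed

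\section{Proof of Theorem~\ref{sharp}}\label{pf3}
We add to an iid sequence rare chains which affect the tail only when they are seen in full.

\subsection*{One chain}
Choose $K\ge8$ with $(K/(1-\rho))^\rho\le K/8$, and $j_0\ge1$ with $2K\rho^{j_0-1}/(1-\rho)\le1/2$. Let $x$ be large with $J=d(x)-j_0\ge1$, and let $(u_j)$ be given by \eqref{orbit}. For $j<d(x)$ we have $u_{j+1}/u_j\ge a(x)R(x)/x\ge1/\rho$. Put
\[
b_i=Ku_{J+1-i}\quad(1\le i\le J),\qquad w=2\sum_{i=1}^Jb_i,\qquad\lambda=\frac1{4a(x)},\qquad\Delta=R(a(x)).
\]
Then $a(x)\le w\le x/2$, $\Delta\ge2\log x$ and $\lambda b_i=KR(u_{J-i})/4\ge2\Delta$. By regular variation of $a$, we have $R'\ge2\lambda$ on $[x_0,x]$.

Consider the path with vertices $-J,\dots,J$. The edges $\{i-1,i\}$ and $\{-i,-i+1\}$ have \emph{mass} $b_i$. The vertices $\pm i$ have \emph{cost} $\lambda b_i$. The vertex $0$ has cost
\[
R(w)-\lambda w\ge2\lambda(w-x_0)-\lambda w\ge\Delta .
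\]
The mass and cost of a subpath are the sums over its edges and vertices, respectively. The full path has mass $w$ and cost $R(w)$. Every proper subpath of mass $\mu>0$ satisfies
\begin{equation}\label{margin}
\text{cost}\ge R(\mu)+\Delta .
\end{equation}
Indeed, if it contains $0$, its cost is $R(w)-\lambda(w-\mu)\ge R(\mu)+\lambda(w-\mu)$, and $w-\mu\ge b_J$. Otherwise let $\pm i$ be its vertex nearest to $0$. Then $\mu\le Ku_{J-i}/(1-\rho)$, so $R(\mu)\le KR(u_{J-i})/8=\lambda b_i/2$ by \eqref{conc}, while the cost is at least $\lambda b_i$.

\subsection*{The process}
Since \eqref{growth} fails, there are $n_s\to\infty$ and $x_s\le T_{n_s}$ with $\liminf_s2m\,d(x_s)/n_s\ge1$. In particular $x_s\to\infty$. Build the path for each $x_s$, with parameters $J_s,w_s$. By passing to a subsequence we arrange that $x_s\ge2^s$, $(2J_s+1)^2\le x_s$ and $R(w_{s+1})\ge R(w_s)+1$.

Let $(\xi_t)$ be iid, taking the value $(s,j)$ with probability $e^{-\pi}$, where $\pi$ is the cost of vertex $j$ in path $s$. These probabilities sum to at most $\sum_sx_s^{-1}\le1$, and the remaining mass is put on an extra symbol. If $(\xi_t,\xi_{t+m})=((s,j),(s,j+1))$ for some $s,j$, let $U_t$ be the mass of that edge. Otherwise let $U_t=0$. By \eqref{margin}, $U_t$ has all moments. Let $(Z_t)$ be iid and independent of $(\xi_t)$, centered and bounded below, with tail equivalent to $\ov G$. Then
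\[
X_t=Z_t+U_t-\E[U_0]
\]
is stationary, centered, bounded below and $m$-dependent.

\subsection*{Proof of (a)}
We show that $\P(S_n>x)\sim n\ov G(x)$ as $x\to\infty$, uniformly over all $n\ge1$ with $T_n<x$. This gives (a) and $\ov F\sim\ov G$. For such $n$ we have $n\le\log x$, and
\[
\P(S_n>x)\ge n\,\P(Z_0>x+nh+n\E[U_0])\,\P(|Z_0|\le h)^{n-1}\sim n\,\ov G(x).
\]

For the upper bound, split $\{1\le t\le n:U_t>0\}$ into maximal runs $t,t+m,t+2m,\dots$. Each run traces a subpath, and distinct runs use disjoint sets of the $\xi_t$. A \emph{placement} is a subpath together with a starting time such that all its edges are read at times in $\{1,\dots,n\}$. It occurs with probability $e^{-\text{cost}}$. Let
\[
\nu=n\,\P(Z_0\in\cdot)+\sum_{\text{placements}}e^{-\text{cost}}\,\delta_{\text{mass}} .
\]
The full path $s$ has $N_s=\max(n-(2J_s-1)m,0)$ placements. By \eqref{margin}, for $t\ge h$,
\begin{equation}\label{nu}
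\nu(t,\infty)\le n\,\P(Z_0>t)+n\,\ov G(t)\sum_{s:\,x_s>t}x_s^{-1}+\sum_{s:\,w_s>t}N_se^{-R(w_s)} .
\end{equation}
Since $\sum_{s:w_s>t}e^{-R(w_s)}\le2\ov G(t)$, this is at most $Cn\ov G(t)$.

The sum $S_n$ is bounded by a sum of at most $2n$ terms, namely the $Z_t$ and the masses of the runs. If $S_n>x$, the terms above $h$ sum to more than $y=x-2nh$. Placements using disjoint sets of the $\xi_t$ are independent. Hence a union bound and Lemma~\ref{two} give
\[
\P(S_n>x)\le\nu(y,\infty)+\omega\,\ov G(y).
\]
If $w_s>y$, then $T_{n_s}\ge x_s\ge2w_s>x>T_n$, so $n<n_s$. Consequently
\[
N_s/n\le\max\big(1-(2J_s-1)m/n_s,\,0\big),
\]
which tends to zero because the smallest such $s$ tends to infinity with $x$. By \eqref{nu} and \eqref{gum}, $\nu(y,\infty)\le(1+o(1))n\ov G(x)$, as required.

\subsection*{Proof of (b)}
Let $s\to\infty$, $n=\lfloor\log w_s\rfloor$ and $x=w_s-n(\E[U_0]+1)$. Then $x\ge e^n/2$ and $\ov G(x)\sim\ov G(w_s)$. Moreover, $J_s=O(\log\log x_s)=o(n)$, so $N_s\sim n$.

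Two different placements of the full path $s$ are either incompatible or independent. Hence the event $E$ that one of them occurs satisfies $\P(E)\sim n\ov G(w_s)$. Put $S_n^Z=Z_1+\dots+Z_n$. The event $E'=\{S_n^Z>w_s\}$ is independent of $E$, and $\P(E')\ge(1-o(1))n\ov G(w_s)$ as in the lower bound above. Both $E'$ and $E\cap\{S_n^Z>-n\}$ imply $S_n>x$. Since $\P(S_n^Z>-n)\to1$,
\[
\P(S_n>x)\ge(2-o(1))\,n\,\ov G(x).
\]
So no sequence $t_n=o(e^n)$ is separating. Under (ii), $t_n=e^{n/2}$ would be separating, and therefore (ii) fails. \qed

\end{document}
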